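# Transgressions to the Higson corona are determined by their coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the natural transformations from a coarse homology theory $E$ to a suspended Borel–Moore homology theory $F$ of the Higson corona. They form the mapping spectrum $\operatorname{map}(E(*),F(*))$. It follows that Bunke's diagram of transgressions and Chern characters commutes naturally, on the full Higson corona, for every group $G$ and every $G$-bornological coarse space. This solves Bunke's problem on two equivariant Chern characters. We also answer Roe's question on the trace formula for the corona index pairing, for all proper metric spaces.

## 1. Introduction

Let $\mathbf{BC}$ be the category of bornological coarse spaces, $\mathbf{CH}$ that of compact Hausdorff spaces, and $\partial:\mathbf{BC}\to\mathbf{CH}$ the Higson corona. Put $H=\prod_{k\in\mathbb Z}\Sigma^{2k}H\mathbb C_{\rm BM}$. For a group $G$, Bunke [B, (1.2)] constructs two natural transformations of spectrum-valued functors on $G\mathbf{BC}$,
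$$\phi^G,\ \psi^G:\ K\mathcal X^{G,\rm ctr}_{G_{can,max}}\longrightarrow \Sigma H^{hG}\circ\partial .$$
In his notation,
$$\phi^G={\rm ch}^{hG}\circ\beta\circ T^{G,\rm an}\circ c^G,\qquad
\psi^G=(T^{\rm top})^{hG}\circ P(\chi_{\rm BM})^{hG}\circ{\rm pr}\circ\beta\circ\tau^G\circ{\rm ch}^{G,\rm alg}.$$
Thus $\phi^G$ transgresses analytically and then applies the Chern character of the corona. The map $\psi^G$ applies the algebraic Chern character and then transgresses topologically. The question is whether $\phi^G\simeq\psi^G$.

### Previous results

The numerical form of the question is due to Roe. He asked whether the index pairing with $K^*(\partial M)$ is computed by a trace pairing with coarse cohomology.

* Roe [R, Prop. 5.29] proved this for index classes of graded Dirac operators on complete manifolds, paired with classes from a corona that is a finite polyhedron.
* Ludewig and Thiang [LT] treated all proper metric spaces, for the coarse cohomology classes defined by transverse partitions and half-spaces.
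* Engel and Ludewig [EL] treated manifolds with a finite CW compactification, under hypotheses on assembly and comparison maps. These hold for $\mathbb R^n$. They record the general question as open.
* Bunke [B, Cor. 1.4–1.6] proved $\pi_*\phi^G_X\simeq\pi_*\psi^G_X$ for certain maps $\pi$ out of $\partial X$. He requires that $G$ be finite, that the target of $\pi$ come from a space homotopy equivalent to a finite $G$-CW complex, and that a "motivic transgression" exist. For trivial $G$ this covers metrizable $X$ with a metrizable Higson-dominated compactification by a non-empty finite CW complex.

These are the strongest results I know of.

### New results

Let $\mathcal C$ be a stable $\infty$-category with small limits and colimits. Let $E:\mathbf{BC}\to\mathcal C$ be a coarse homology theory. Call $F:\mathbf{CH}\to\mathcal C$ *admissible* if $F(\emptyset)\simeq0$, $F$ is homotopy invariant, and $F$ preserves cofiltered limits. Every Borel–Moore homology theory in the sense of [B, §2.12] is admissible.

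A *transgression* is a natural transformation $t:E\to\Sigma F\partial$. Take cofibres along $\{0\}\to\mathbb R_+=[0,\infty)$. Since $E(\mathbb R_+)\simeq0$ and $\partial\{0\}=\emptyset$, we obtain
$$\Sigma E(*)\longrightarrow\Sigma F(\partial\mathbb R_+)\longrightarrow\Sigma F(*).$$
Its desuspension is the *symbol* $\sigma(t):E(*)\to F(*)$.

**Theorem A.** *For every coarse homology theory $E$ and every admissible $F$, the symbol is an equivalence of spectra*
$$\sigma:\operatorname{Nat}(E,\Sigma F\partial)\xrightarrow{\ \simeq\ }\operatorname{map}(E(*),F(*)).$$

**Theorem B.** *Normalize the Chern character as in [B]. For every group $G$ there is an equivalence $\phi^G\simeq\psi^G$ of natural transformations on all of $G\mathbf{BC}$. For trivial $G$ this equivalence is unique up to homotopy.*

Theorem B removes all the hypotheses of Bunke's result, and it needs no map $\pi$. It also solves the problem posed in [B, §3.10]; see Corollary 5.2.

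For Roe's original question we use the setting of [EL, §§2–3]. Let $M$ be a non-compact proper metric space. Let $\mathcal BM$ be the algebra of locally trace-class operators of finite propagation on an ample $M$-module. For $p\in\{0,1\}$, $\xi\in K^{\rm alg}_p(\mathcal BM)$ and $x\in\tilde K^{p-1}(\partial M)$, there is an index pairing ${\rm Ind}(\xi,x)\in\mathbb Z$. For $n\ge1$ with $n\equiv p \pmod 2$ there is a trace pairing
$${\rm Tr}_n(\xi,x)=\langle\chi_n{\rm ch}_n(\xi),\,T\,{\rm ch}_{n-1}(x)\rangle\in\mathbb C .$$
Here $\chi_n:HC_n(\mathcal BM)\to HX_n(M)$ is the coarse character, and $T:\tilde H^{n-1}(\partial M;\mathbb C)\to HX^n(M)$ is the transgression.

**Theorem C.** *There is a unique sequence of constants $\lambda_n\in\mathbb C^\times$ such that, for all $M$, $p$, $\xi$ and $x$,*
$${\rm Ind}(\xi,x)=\sum_{n\equiv p\ (2)}\lambda_n\,{\rm Tr}_n(\xi,x).$$
*The constant $\lambda_n$ is determined by any one pair of non-zero index on $\mathbb R^n$ with $x$ pulled back from the sphere at infinity.*

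The sum is finite for each $x$. The $\lambda_n$ are the normalizing factors of the character map. They depend on conventions, and I do not recompute them. The theorem says that the normalization which is correct on Euclidean spaces is correct everywhere. In particular, Roe's formula holds without any of his hypotheses.

The proof of Theorem A is self-contained. Theorem B also uses the results of [B] listed in §5. Theorem C has a separate proof in §6.

Two ideas in the proof of Theorem A have precedents. Approximating a compact space by its neighbourhoods in a convex set comes from shape theory. The relation between big families and subsets of the corona is used in [BL].

## 2. Conventions

We follow [BE]. Morphisms in $\mathbf{BC}$ are controlled and proper. They need not send bounded sets to bounded sets. Subsets carry the induced structures. The thickening $U[B]$ of a bounded set $B$ by an entourage $U$ is bounded.

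A bounded function on $X$ is a *Higson function* if, for each entourage $U$, its $U$-variation is arbitrarily small outside suitable bounded sets. The algebra $C(\partial X)$ is the quotient of the Higson functions by the functions that are arbitrarily small outside suitable bounded sets. In particular, $\partial X=\emptyset$ exactly when $X$ is bounded.

A *big family* on $X$ is a non-empty collection of subsets closed under subsets, finite unions and thickenings. For a collection $\mathcal P$ closed under subsets, put
$$E[\mathcal P]=\operatorname*{colim}_{A\in\mathcal P}E(A),\qquad \mathcal P|Z=\{A\in\mathcal P:A\subseteq Z\}.$$
Theorem A uses only two properties of a coarse homology theory.

* **(E1)** Let $\mathcal Y$ be a big family on $X$, and suppose $X=Y\cup Z$ for some $Y\in\mathcal Y$. Then $E(X)$ is the pushout of $E[\mathcal Y]\leftarrow E[\mathcal Y|Z]\to E(Z)$.
* **(E2)** $E(X\otimes\mathbb R_+)\simeq0$ for all $X$.

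The first is excision. The second holds because $X\otimes\mathbb R_+$ is flasque.

We write $\operatorname{Nat}$ for the mapping spectrum in a functor category, formed in a larger universe if necessary. We use the standard facts about cofinality, pointwise Kan extensions and decomposition of colimits from [L, Ch. 4]. In particular, restriction along a right adjoint does not change colimits, and restriction along a left adjoint does not change limits.

## 3. Descent to small subsets

Big families $\mathcal Y_1,\dots,\mathcal Y_n$ *cover* $X$ if $X=Y_1\cup\dots\cup Y_n$ for some $Y_i\in\mathcal Y_i$.

**Lemma 3.1.** *Suppose $\mathcal Y_1,\dots,\mathcal Y_n$ cover $X$. Let $\mathcal S\subseteq\mathbf{BC}_{/X}$ be a full subcategory containing every morphism whose image belongs to some $\mathcal Y_i$. Then*
$$\operatorname*{colim}_{(T\to X)\in\mathcal S}E(T)\xrightarrow{\ \simeq\ }E(X).$$

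*Proof.* **Step 1: subsets.** For big families $\mathcal Y,\mathcal Z$, let $\mathcal Y\vee\mathcal Z$ be the big family of unions $Y\cup Z$ with $Y\in\mathcal Y$ and $Z\in\mathcal Z$. By (E1),
$$E(Y\cup Z)\simeq E[\mathcal Y|(Y\cup Z)]\sqcup_{E[\mathcal Y|Z]}E(Z).$$
The filtered colimit over $(Y,Z)$ gives
$$E[\mathcal Y\vee\mathcal Z]\simeq E[\mathcal Y]\sqcup_{E[\mathcal Y\cap\mathcal Z]}E[\mathcal Z].\tag{1}$$

If $\mathcal P$ and $\mathcal Z$ are closed under subsets, the nerve of $\mathcal P\cup\mathcal Z$ is the union of their nerves. Hence
$$E[\mathcal P\cup\mathcal Z]\simeq E[\mathcal P]\sqcup_{E[\mathcal P\cap\mathcal Z]}E[\mathcal Z].\tag{2}$$

We claim that $E[\bigcup_i\mathcal Y_i]\to E[\bigvee_i\mathcal Y_i]$ is an equivalence for any $n$ big families. For $n=1$ there is nothing to prove. For $n>1$, compare (2) with (1), taking
$$\mathcal P=\bigcup_{i<n}\mathcal Y_i,\qquad \mathcal Y=\bigvee_{i<n}\mathcal Y_i,\qquad \mathcal Z=\mathcal Y_n .$$
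We have $\mathcal P\cap\mathcal Z=\bigcup_{i<n}(\mathcal Y_i\cap\mathcal Z)$ and $\mathcal Y\cap\mathcal Z=\bigvee_{i<n}(\mathcal Y_i\cap\mathcal Z)$. So the claim follows by induction.

For a cover, $X\in\bigvee_i\mathcal Y_i$. Therefore $E[\bigcup_i\mathcal Y_i]\simeq E(X)$.

**Step 2: morphisms.** Let $\mathcal S_0\subseteq\mathcal S$ consist of the morphisms with image in $\bigcup_i\mathcal Y_i$. The functor $\bigcup_i\mathcal Y_i\to\mathcal S_0$ has a left adjoint, which takes a morphism to its image. Hence the lemma holds for $\mathcal S_0$.

**Step 3: enlargement.** Let $g:T\to X$ be any morphism. The collections $\{A\subseteq T:g(A)\in\mathcal Y_i\}$ are big families, since $g$ is controlled, and they cover $T$. The category that Step 2 associates to this cover is $(\mathcal S_0)_{/g}$.

Step 2, applied to $T$, now shows that $E|_{\mathcal S}$ is the left Kan extension of $E|_{\mathcal S_0}$. The two diagrams therefore have the same colimit. ∎

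For compact Hausdorff $Y$, let ${\rm Prob}(Y)$ be the space of Radon probability measures with the weak-$*$ topology. This is an endofunctor of $\mathbf{CH}$, and each of its values is empty or contractible. Dirac measures give a natural closed embedding $Y\subseteq{\rm Prob}(Y)$.

Let $N$ be a closed neighbourhood of $\partial X$ in ${\rm Prob}(\partial X)$. Call a morphism $T\to X$ *$N$-small* if ${\rm Prob}(\partial T)\to{\rm Prob}(\partial X)$ has image in $N$. Let $\mathcal S(X,N)\subseteq\mathbf{BC}_{/X}$ be the full subcategory of $N$-small morphisms.

**Lemma 3.2.** *The map $\operatorname{colim}_{(T\to X)\in\mathcal S(X,N)}E(T)\to E(X)$ is an equivalence.*

*Proof.* If $X$ is bounded, then ${\rm id}_X$ is a terminal object of $\mathcal S(X,N)$. So assume that $X$ is unbounded.

A neighbourhood of a compact set contains a uniform neighbourhood. Hence there is a continuous $\varphi:\partial X\to\mathbb R^m$ such that
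$$\Big|\int\varphi\,d\mu-\varphi(y)\Big|\le1\ \text{ for some }y\in\partial X\quad\Longrightarrow\quad\mu\in N.\tag{3}$$
Lift $\varphi$ to a Higson function $\tilde\varphi:X\to\mathbb R^m$. Cover its bounded image by compact convex sets $K_1,\dots,K_n$ of diameter at most $1$. The function $d_i={\rm dist}(\tilde\varphi(-),K_i)$ is a Higson function, and its class in $C(\partial X)$ is ${\rm dist}(\varphi(-),K_i)$. Put
$$\mathcal Y_i=\{A\subseteq X:\ A\cap\{d_i\ge\delta\}\text{ is bounded for every }\delta>0\}.$$

This collection is closed under subsets and finite unions. To check thickenings, fix $A\in\mathcal Y_i$, an entourage $U$ and $\delta>0$. Choose a bounded set $B$ such that $d_i<\delta$ on $A\setminus B$ and the $U$-variation of $d_i$ outside $B$ is less than $\delta$. Then $d_i<2\delta$ on $U[A]\setminus(B\cup U[B])$. Thus $\mathcal Y_i$ is a big family. These families cover $X$, because $\tilde\varphi^{-1}(K_i)\in\mathcal Y_i$.

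Suppose that $g:T\to X$ has image in $\mathcal Y_i$. Since $g$ is proper, $d_i\circ g$ represents $0$ in $C(\partial T)$. So $\varphi$ maps the image of $\partial T$ into $K_i$.

Let $\mu$ be a probability measure pushed forward from $\partial T$. By convexity, $\int\varphi\,d\mu\in K_i$. Applying (3) with any $y$ in the image of $\partial T$ gives $\mu\in N$. Hence $g$ is $N$-small, and Lemma 3.1 applies. ∎

## 4. Proof of Theorem A

**Proposition 4.1.** *Suppose $E$ satisfies (E1). Suppose $Q:\mathbf{CH}\to\mathcal C$ vanishes on empty and on contractible spaces, and sends downward directed intersections of closed subsets to limits. Then $\operatorname{Nat}(E,Q\partial)\simeq0$.*

*Proof.* We rewrite the target as a right Kan extension and the source as a left Kan extension.

**The target.** Let $\mathcal N$ be the category of pairs $(X,N)$ as in §3. A morphism $(X,N)\to(X',N')$ is a morphism $f:X\to X'$ with $f_*(N)\subseteq N'$, where $f_*={\rm Prob}(\partial f)$. Let $p:\mathcal N\to\mathbf{BC}$ be the projection, and put $\hat Q(X,N)=Q(N)$. The inclusions $\partial X\subseteq N$ define a transformation $\varepsilon:Q\partial p\to\hat Q$.

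The fibre $\mathcal N_X$ is the poset of closed neighbourhoods of $\partial X$. It is downward directed, with intersection $\partial X$. Its inclusion into the comma category $X/p$ is left adjoint to
$$(f:X\to X',\,N')\longmapsto f_*^{-1}(N').$$
Therefore
$$\lim_{X/p}\hat Q\simeq\lim_{N\in\mathcal N_X}Q(N)\simeq Q(\partial X).$$
So $\varepsilon$ exhibits $Q\partial$ as the right Kan extension of $\hat Q$ along $p$. This gives
$$\operatorname{Nat}(E,Q\partial)\simeq\operatorname{Nat}(Ep,\hat Q).\tag{4}$$

**The source.** Let $\mathcal A$ be the category of triples $(X,N,g:T\to X)$ in which $g$ is $N$-small. Its morphisms are commutative squares whose component $X\to X'$ is a morphism of $\mathcal N$. Let $q:\mathcal A\to\mathcal N$ be the projection, and let $s:\mathcal A\to\mathbf{BC}$ send a triple to $T$. The maps $g$ define a transformation $\eta:Es\to Epq$.

The fibre of $q$ over $(X,N)$ is $\mathcal S(X,N)$. Its inclusion into $q/(X,N)$ has the left adjoint
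$$\big((X',N',g'),\ f:(X',N')\to(X,N)\big)\longmapsto f\circ g'.$$
Here $f\circ g'$ is $N$-small because $f_*(N')\subseteq N$. By Lemma 3.2, $\eta$ exhibits $Ep$ as the left Kan extension of $Es$ along $q$. This gives
$$\operatorname{Nat}(Ep,\hat Q)\simeq\operatorname{Nat}(Es,\hat Qq).\tag{5}$$

**Vanishing.** Let $t:E\to Q\partial$ be a natural transformation. Under (4) and (5) it becomes $\varepsilon q\circ tpq\circ\eta$. By naturality of $t$, this is equivalent to the transformation
$$E(T)\xrightarrow{\ t_T\ }Q(\partial T)\longrightarrow Q(N)$$
of functors on $\mathcal A$.

The second arrow is $Q$ applied to a natural transformation $\partial T\to N$ of ordinary functors $\mathcal A\to\mathbf{CH}$. By the definition of smallness, the latter factors naturally as
$$\partial T\to{\rm Prob}(\partial T)\to N .$$
Since $Q\circ{\rm Prob}$ is the zero functor, the image of $t$ is null. As (4) and (5) are equivalences, $t$ is null.

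Thus $\pi_0\operatorname{Nat}(E,Q\partial)=0$. The same argument applies to every shift of $Q$. ∎

*Proof of Theorem A.* Put $D=\Sigma F(*)$. For compact $Y$, let $F'(Y)$ be the value of $\Sigma F$ on the image of $Y\to *$. Thus $F'(Y)=D$ for non-empty $Y$, and $F'(\emptyset)=0$.

By compactness, $F'$ sends downward directed intersections to limits. Hence $Q={\rm fib}(\Sigma F\to F')$ satisfies the hypotheses of Proposition 4.1. It follows that
$$\operatorname{Nat}(E,\Sigma F\partial)\xrightarrow{\ \simeq\ }\operatorname{Nat}(E,F'\partial).$$

For a functor $A:\mathbf{BC}\to\mathcal C$ put $\Lambda A={\rm cofib}(A(\{0\})\to A(\mathbb R_+))$. Then $\Lambda$ is exact, $\Lambda E\simeq\Sigma E(*)$, and $\Lambda(F'\partial)\simeq D$. By the definition of the symbol, it remains to show that
$$\Lambda:\operatorname{Nat}(E,A)\longrightarrow\operatorname{map}(\Lambda E,\Lambda A)\tag{6}$$
is an equivalence for $A=F'\partial$.

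Let $\underline D$ be the constant functor, and form the cofibre sequence
$$F'\partial\to\underline D\to D^b .$$
The functor $D^b$ is constant with value $D$ on bounded spaces and vanishes on unbounded spaces. It suffices to check (6) for $\underline D$ and for $D^b$.

*The case $A=\underline D$.* The target of (6) is zero. For the source, use the natural inclusion $X\to X\otimes\mathbb R_+$, which $\underline D$ inverts. It shows that every transformation $E\to\underline D$ factors through $E(-\otimes\mathbb R_+)$, which vanishes by (E2). The same holds for all shifts of $D$. So the source is zero too.

*The case $A=D^b$.* There is no morphism from an unbounded space to a bounded one. Hence $D^b$ is right Kan extended from the full subcategory of bounded spaces. That subcategory has the terminal object $*$. Evaluation at $*$ therefore gives
$$\operatorname{Nat}(E,D^b)\simeq\operatorname{map}(E(*),D).$$
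Both $E$ and $D^b$ vanish on $\mathbb R_+$, so (6) is this evaluation followed by suspension. It is an equivalence. ∎

Bunke asks in [B, §1.1] for a construction that assigns a Borel–Moore theory and a natural transgression to each coarse homology theory. For the trivial group, Theorem A provides one. Recall from [B, §2.12] that a spectrum $D$ functorially determines a Borel–Moore homology theory $D_{\rm BM}$ with $D_{\rm BM}(*)\simeq D$.

**Corollary 4.2.** *Every spectrum-valued coarse homology theory $E$ has an essentially unique transgression $t_E:E\to\Sigma E(*)_{\rm BM}\,\partial$ with symbol the identity. Moreover:*

1. *Every transgression $t:E\to\Sigma D_{\rm BM}\,\partial$ is equivalent to $\Sigma\sigma(t)_{\rm BM}\circ t_E$.*
2. *Every transformation $u:E\to E'$ of coarse homology theories satisfies $t_{E'}\circ u\simeq\Sigma u(*)_{\rm BM}\circ t_E$.*

*Proof.* Existence and uniqueness follow from Theorem A. In each of the two assertions, both sides have the same symbol. ∎

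## 5. Proof of Theorem B

For trivial $G$ we write $\phi,\psi:K\mathcal X^{\rm ctr}\to\Sigma H\partial$. Borel–Moore theories are functorial for partially defined proper maps. Let $\pi$ be the partially defined map from $\partial\mathbb R=\partial\mathbb R_-\sqcup\partial\mathbb R_+$ to $*$ with domain $\partial\mathbb R_+$.

For $A:\mathbf{BC}\to\mathbf{Sp}$, define $LA:G\mathbf{BC}\to\mathbf{Sp}$ by $LA(X)=\lim_{BG}A(X)$. Bunke's Borel-equivariant coarse theory $A^{hG}$ is obtained from $LA$ by forcing $u$-continuity. It comes with a map $j:A^{hG}\to LA$, natural in $A$. On the corona side, $F^{hG}\partial=L(F\partial)$. The Borel version of a transgression $t$ is $Lt\circ j$.

We use the following results of [B].

* **(B1)** $K\mathcal X^{\rm ctr}$ is a coarse homology theory with value $KU$ on a point, and $H$ is a Borel–Moore homology theory [B, §§2.7, 2.12].
* **(B2)** The Chern character is normalized so that $\pi_*\phi_{\mathbb R}\simeq\pi_*\psi_{\mathbb R}$ [B, §3.2]. There $\mathbb R$ is written $\mathcal O^\infty(*)$.
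* **(B3)** Put $\gamma=j\circ{\rm pr}\circ\beta:A^G_{G_{can,max}}\to LA$, where $A$ is $K\mathcal X^{\rm ctr}$, $K\mathcal X$, ${\rm PCH}\mathcal X$ or ${\rm PH}\mathcal X$. Then
$$\begin{aligned}\gamma\circ c^G&\simeq Lc\circ\gamma, &\gamma\circ{\rm ch}^{G,\rm alg}&\simeq L{\rm ch}^{\rm alg}\circ\gamma,\\ \gamma\circ\tau^G&\simeq L\tau\circ\gamma, &\beta\circ T^{G,\rm an}&\simeq LT^{\rm an}\circ\gamma.\end{aligned}$$

The equivalences (B3) are the four numbered squares of [B, §1.3]. They are established in [B, §§2.6, 2.7, 2.9, 2.11] for arbitrary groups, as equivalences of transformations on $G\mathbf{BC}$.

**Lemma 5.1.** *Let $E$ be a coarse homology theory and $F$ a Borel–Moore homology theory. A transgression $t:E\to\Sigma F\partial$ is null if $\pi_*t_{\mathbb R}$ is null.*

*Proof.* Write $E(X,A)={\rm cofib}(E(A)\to E(X))$. The decomposition $\mathbb R=\mathbb R_-\cup\mathbb R_+$ is coarsely excisive, and $\mathbb R_-$ is flasque. So both maps in
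$$E(\mathbb R_+,\{0\})\longrightarrow E(\mathbb R,\mathbb R_-)\longleftarrow E(\mathbb R)$$
are equivalences.

The map $\pi$ is a map of pairs $(\partial\mathbb R,\partial\mathbb R_-)\to(*,\emptyset)$. Together with $t$ it induces a map $E(\mathbb R,\mathbb R_-)\to\Sigma F(*)$. This restricts to $\Sigma\sigma(t)$ on the left and to $\pi_*t_{\mathbb R}$ on the right. Hence $\sigma(t)$ is null, and Theorem A applies. ∎

*Proof of Theorem B.* By (B1) and (B2), Lemma 5.1 applies to $\phi-\psi$. Thus $\phi\simeq\psi$ as morphisms in ${\rm Fun}(\mathbf{BC},\mathbf{Sp})$.

By Theorem A, the homotopy classes of such equivalences form a torsor under
$$\pi_1\operatorname{map}\Big(KU,\prod_k\Sigma^{2k}H\mathbb C\Big)\cong\prod_k{\rm Hom}(\pi_{2k-1}KU,\mathbb C)=0.$$
This proves uniqueness.

Now let $G$ be arbitrary. Substituting (B3) into the definitions gives $\phi^G\simeq L\phi\circ\gamma$ and $\psi^G\simeq L\psi\circ\gamma$. Since $L$ is a functor between functor categories, $\phi\simeq\psi$ implies $L\phi\simeq L\psi$. Hence $\phi^G\simeq\psi^G$. ∎

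### The two Chern characters

We recall the problem in [B, §3.10]. On $G$-uniform bornological coarse spaces there is a natural map $\pi:\partial\mathcal O^\infty\to\iota^{\rm top}_u$. As in [B, §§3.2, 3.4, 3.5], we identify each Paschke transformation with the corresponding transgression of the cone followed by $\pi_*$. Put
$$a=(\pi_*\circ T^{G,\rm an}c^G\mathcal O^\infty)^{\rm lf},\qquad b=(\pi_*\circ\psi^G\mathcal O^\infty)^{\rm lf}.$$
Here $(-)^{\rm lf}$ is the functor that forces local finiteness. It does not change the targets, which are already locally finite.

When $a_Y$ is an equivalence, Bunke defines ${\rm ch}^{G,\prime}_Y=b_Ya_Y^{-1}$. He asks whether this agrees with ${\rm ch}^{hG}_Y\beta_Y$ when $Y$ is homotopy equivalent to a locally finite $G$-simplicial complex with finite stabilizers. He answers this for finite $G$.

**Corollary 5.2.** *For every group $G$, we have ${\rm ch}^{G,\prime}_Y\simeq{\rm ch}^{hG}_Y\beta_Y$ whenever the left side is defined, naturally in $Y$.*

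*Proof.* Theorem B and the naturality of ${\rm ch}^{hG}\beta$ give
$${\rm ch}^{hG}\beta\circ\pi_*\circ T^{G,\rm an}c^G\mathcal O^\infty\simeq\pi_*\circ\phi^G\mathcal O^\infty\simeq\pi_*\circ\psi^G\mathcal O^\infty .$$
Applying $(-)^{\rm lf}$ gives ${\rm ch}^{hG}\beta\circ a\simeq b$. ∎

## 6. Proof of Theorem C

We prove the formula first for Euclidean spaces, then for cones, and then for arbitrary spaces. The last reduction adapts the map to a cone in [B, §3.6].

### 6.1. Results used

For a finite simplicial complex $P\subset\mathbb R^m$, let
$$cP=\{0\}\cup\{(ty,t):y\in P,\ t>0\}\subset\mathbb R^{m+1}.$$
For non-empty $P$, the function $(ty,t)\mapsto y$ has vanishing variation at infinity. It defines a map $\pi_P:\partial cP\to P$. We pair with classes on $P$ by pulling them back along $\pi_P$.

* **(K1)** Weibel's homotopy $K$-theory $KH$ is matrix stable, satisfies excision for ideals, and commutes with filtered colimits [W]. Its comparison with topological $K$-theory respects boundary maps [C]. It is an isomorphism $KH_*(\mathcal L^1)\cong K_*^{\rm top}(\mathbb K)$ for the trace-class and compact operators [CT]. Both the map $K^{\rm alg}_p(\mathcal BM)\to K_p(C^*M)$ and the Chern character factor through $KH_p(\mathcal BM)$ [EL, §3.2].
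* **(K2)** For non-empty $P$ there is an isomorphism $K_p(C^*cP)\cong\tilde K_{p-1}(P)$ under which ${\rm Ind}$ is the usual pairing with $\tilde K^{p-1}(P)$. Indeed, $cP$ is scaleable, so its assembly map is an isomorphism [HR, §12.4]. Its radial compactification is contractible, so the boundary map to $\tilde K_{p-1}(P)$ is an isomorphism. Compatibility with the pairing is shown in [EL, §2.1].
* **(K3)** For $n\equiv p\pmod2$, some class $\xi_n\in K_p^{\rm alg}(\mathcal B\mathbb R^n)$ has a character $\chi_n{\rm ch}_n(\xi_n)$ that pairs non-trivially with $HX^n(\mathbb R^n)$. This is the non-triviality of the Kubo pairing on $\mathbb R^n$, proved for both parities in [LT]. Moreover, $HX^n(\mathbb R^n)\cong\mathbb C$ is spanned by the transgression of the generator of $\tilde H^{n-1}(S^{n-1})$ [R].

By (K1), the pairings ${\rm Ind}$ and ${\rm Tr}_n$ are defined for $\xi\in KH_p(\mathcal BM)$. We prove the formula in this generality.

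**Naturality.** As for Roe algebras [HR, §6.3], covering isometries and matrix stability show that $KH_*(\mathcal BM)$ is independent of the ample module and invariant under coarse equivalences. The argument applies because conjugation by a covering isometry preserves the local trace-class condition. The pairings are also independent of the module, since they are preserved by the inclusions of two modules into their direct sum.

Let $f:M\to M'$ be a Borel coarse map. Regard an $M$-module as an $M'$-module through the Borel functional calculus, and add an ample $M'$-module. This gives a homomorphism $\mathcal BM\to\mathcal BM'$, and
$${\rm Ind}(f_*\xi,x)={\rm Ind}(\xi,(\partial f)^*x),\qquad{\rm Tr}_n(f_*\xi,x)={\rm Tr}_n(\xi,(\partial f)^*x).\tag{7}$$
The first equality holds because ${\rm Ind}$ is induced by the map $A\otimes[\varphi]\mapsto[A\varphi]$ into the Calkin algebra, and this map may be computed with Borel representatives $\varphi$. For the second, $\chi_n$ is defined by the traces ${\rm Tr}(\varphi_0A_0\cdots\varphi_nA_n)$, so it commutes with $f_*$. The Chern characters and $T$ are natural as well; see [EW, §4.3] for $T$.

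### 6.2. Cones

Engel and Ludewig attribute a comparison theorem of the following kind, covering $\mathbb R^n$, to Bunke and Engel. We prove the case we need.

**Lemma 6.1.** *The map $KH_*(\mathcal B\,cP)\to K_*(C^*cP)$ is an isomorphism.*

*Proof.* For $P=\emptyset$, the cone is a point and the assertion is part of (K1).

Let $P$ be a non-empty simplex, and choose $0\ne v\in cP$. Translation by $v$ maps $cP$ into itself. Choose an ample module on which this translation is implemented by an isometry $S$. On the countable direct sum of copies of this module, set
$$\Phi(A)=\bigoplus_{k\ge0}S^kAS^{*k}.$$
This operator has finite propagation. It is locally trace-class, because a bounded set meets the supports of only finitely many summands.

The homomorphism $\Phi$ is the orthogonal sum of the corner inclusion and a conjugate of $\Phi$ by an isometry of finite propagation. So the corner inclusion induces zero. It also induces an isomorphism, and hence both theories vanish on $cP$.

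Now let $P=P'\cup P''$ be a union of subcomplexes. The operators supported within finite distance of $cP'$, respectively $cP''$, form ideals $I$ and $J$ with $I+J=\mathcal B\,cP$. Polyhedral cones are coarsely excisive, so $I\cap J$ is the corresponding ideal for $c(P'\cap P'')$.

By coarse invariance and compatibility with filtered colimits, these three ideals have the same $KH$-groups as the algebras of the three subcones. Excision gives a Mayer–Vietoris sequence, which maps to the one for Roe algebras [HRY]. Attach one simplex at a time and apply the five lemma. ∎

By Lemma 6.1 and (K2), for non-empty $P$ the index is a perfect pairing of finite-dimensional vector spaces
$$\big(KH_p(\mathcal B\,cP)\otimes\mathbb C\big)\times\big(\tilde K^{p-1}(P)\otimes\mathbb C\big)\longrightarrow\mathbb C.\tag{8}$$

**The constants.** Let $P_n$ be the boundary of the cube $[-1,1]^n$. Its cone is bi-Lipschitz equivalent to $\mathbb R^n$. Take $p\equiv n\pmod 2$, and let $x_n$ generate $\tilde K^{p-1}(P_n)\cong\mathbb Z$. The Chern character of $x_n$ is non-zero and concentrated in degree $n-1$.

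By (K3), ${\rm Tr}_n(\xi_n,x_n)\ne0$. So $\xi_n$ spans the one-dimensional space $KH_p(\mathcal B\,cP_n)\otimes\mathbb C$. By (8), ${\rm Ind}(\xi_n,x_n)\ne0$. The only possible constants are therefore
$$\lambda_n=\frac{{\rm Ind}(\xi_n,x_n)}{{\rm Tr}_n(\xi_n,x_n)}\ne0 .$$
Any other such pair of non-zero index gives the same ratio, since both spaces in (8) are one-dimensional.

Put $\Delta={\rm Ind}-\sum_n\lambda_n{\rm Tr}_n$. By construction, $\Delta$ vanishes on $cP_n$ for all classes from $P_n$.

**Lemma 6.2.** *For every non-empty $P$, the pairing $\Delta$ vanishes on $KH_p(\mathcal B\,cP)\times\tilde K^{p-1}(P)$.*

*Proof.* By (8) there is a unique linear endomorphism $\theta_P$ of $\tilde K^{p-1}(P)\otimes\mathbb C$ with
$$\Delta(\xi,x)={\rm Ind}(\xi,\theta_Px).$$
A piecewise linear map $k:P\to P'$ induces the proper Lipschitz map $(ty,t)\mapsto(tk(y),t)$ of cones. By (7) and (8), $\theta_Pk^*=k^*\theta_{P'}$. By simplicial approximation, the same holds for all continuous maps $k$.

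Through the Chern character, $\theta$ splits into natural linear operations
$$\theta^{ij}:\tilde H^i(-;\mathbb C)\to\tilde H^j(-;\mathbb C)$$
on non-empty finite polyhedra. These operations vanish on spheres. We show that they are zero.

The space $\tilde H^0$ is spanned by classes pulled back from $S^0$. So $\theta^{0j}=0$.

Let $i\ge1$. It suffices to evaluate $\theta^{ij}$ on integral classes $u$. These are pulled back from finite skeleta of a model of $K(\mathbb Z,i)$ of finite type. The ring $H^*(K(\mathbb Z,i);\mathbb C)$ is generated by the fundamental class. So either $\theta^{ij}=0$, or $j=ri$ with $r\geq 1$ and $\theta^{ij}(u)=\alpha u^r$ for a universal constant $\alpha$.

Linearity gives $2\alpha u^r=\theta^{ij}(2u)=2^r\alpha u^r$. Thus the operation vanishes if $r>1$. If $r=1$, evaluation on $S^i$ gives $\alpha=0$. Hence $\theta=0$. ∎

### 6.3. Arbitrary spaces

**Lemma 6.3.** *For every continuous map $h:\partial M\to P$ to a finite polyhedron, there is a Borel coarse map $f:M\to cP$ with $\pi_P\circ\partial f=h$.*

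*Proof.* Lift $h$ to a continuous Higson function $\tilde h:M\to\mathbb R^m$. Its distance to $P$ tends to zero at infinity. Outside a large ball, compose $\tilde h$ with a retraction of a compact neighbourhood of $P$ onto $P$. On the ball, use a constant value in $P$. The result is a Borel Higson function $g:M\to P$ representing $h$.

Fix $z_0\in M$. Choose $0=r_0<r_1<\cdots$ with $r_{k+1}\ge r_k+1$ such that, for $k\ge1$,
$$d(z,z_0)\ge r_k\ \text{ and }\ d(z,z')\le k\quad\Longrightarrow\quad|g(z)-g(z')|\le1/k .$$
Put $\rho(z)=k$ when $r_k\le d(z,z_0)<r_{k+1}$, and define
$$f(z)=(\rho(z)g(z),\ \rho(z)).$$
This map is Borel and proper. If $d(z,z')\le R$, then
$$|\rho(z)-\rho(z')|\le R+1,\qquad\rho(z)\,|g(z)-g(z')|\le\max(1,R\operatorname{diam}P).$$
For the second estimate, distinguish the cases $\rho(z)\ge R$ and $\rho(z)<R$. Since $P$ is bounded, these estimates show that $f$ is controlled.

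Outside a bounded set, the composite of $f$ with $(ty,t)\mapsto y$ equals $g$. Hence $\pi_P\circ\partial f=h$. ∎

*Proof of Theorem C.* Every $x\in\tilde K^{p-1}(\partial M)$ is represented by a projection or a unitary in a matrix algebra over $C(\partial M)$. So $x=h^*x'$ for a map $h$ from $\partial M$ to a finite polyhedron $P$, namely a finite union of Grassmannians or a unitary group. In particular, ${\rm ch}(x)$ has only finitely many non-zero components.

Choose $f$ as in Lemma 6.3. By (7) and Lemma 6.2,
$$\Delta(\xi,x)=\Delta(f_*\xi,\pi_P^*x')=0 .$$
The uniqueness and non-vanishing of the constants were shown in §6.2. ∎

## References

[B] U. Bunke, *Transgressions and Chern characters in coarse homotopy theory*, arXiv:2512.16749.

[BE] U. Bunke, A. Engel, *Homotopy theory with bornological coarse spaces*, Lecture Notes in Math. 2269, Springer, 2020.

[BL] U. Bunke, M. Ludewig, *Coronas and Callias type operators in coarse geometry*, arXiv:2411.01646.

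[C] G. Cortiñas, *Algebraic v. topological K-theory: a friendly match*, in Lecture Notes in Math. 2008, Springer, 2011.

[CT] G. Cortiñas, A. Thom, *Comparison between algebraic and topological K-theory of locally convex algebras*, Adv. Math. 218 (2008), 266–307.

[EL] A. Engel, M. Ludewig, *Transgressing the algebraic coarse character map*, arXiv:2507.10816.

[EW] A. Engel, C. Wulff, *Coronas for properly combable spaces*, arXiv:1711.06836.

[HR] N. Higson, J. Roe, *Analytic K-homology*, Oxford University Press, 2000.

[HRY] N. Higson, J. Roe, G. Yu, *A coarse Mayer–Vietoris principle*, Math. Proc. Cambridge Philos. Soc. 114 (1993), 85–97.

[L] J. Lurie, *Higher topos theory*, Ann. of Math. Studies 170, Princeton University Press, 2009.

[LT] M. Ludewig, G. C. Thiang, *Large-scale quantization of trace I: Finite propagation operators*, arXiv:2506.10957.

[R] J. Roe, *Coarse cohomology and index theory on complete Riemannian manifolds*, Mem. Amer. Math. Soc. 104 (1993), no. 497.

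[W] C. Weibel, *Homotopy algebraic K-theory*, Contemp. Math. 83 (1989), 461–488.
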